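\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
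\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fri}{\mathfrak{i}}

\title{Local values of G-functions along Hodge loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the G-functions of a one-parameter family of abelian varieties of any dimension, centered at a CM fiber. For every algebraic point at which the Mumford--Tate group drops, we find one quartic form, non-constant modulo the functional relations, that takes a rational value on the G-functions at every place of proximity. This extends a theorem of Papas on CM points in families of elliptic curves to all abelian schemes and all Hodge loci. Granting the period conjecture, no other point satisfies an archimedean relation. We deduce a height bound for all points that are not Hodge generic.
\end{abstract}

\maketitle

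\section{Introduction}

Let $f:\CA\to S$ be a non-isotrivial polarized abelian scheme of relative dimension $g$, where $S$ is a smooth geometrically connected curve over a number field $K\subset\CC$. Suppose that the fiber $A_0$ at a point $s_0\in S(K)$ has complex multiplication. Parallel transport from $s_0$ for the Gauss--Manin connection is given by a matrix $Y$ of G-functions. When $s\in S(\Qb)$ is $v$-adically close to $s_0$, we call $v$ a \emph{place of proximity} and write $Y_v(s)$ for the $v$-adic value of $Y$ at $s$. We ask for which $s$ the entries of $Y_v(s)$ satisfy an algebraic relation that does not come from a relation among the functions.

We assume that the Zariski closure $\Gamma$ of the monodromy group is connected. This is automatic for $g=1$, and holds in general after a finite \'etale cover. We also enlarge $K$ once, in a way that depends only on $A_0$. The functional relations specialize at $s$ to the equations of a variety $\CT_s$, which over $\CC$ is a translate of $\Gamma$. A polynomial is \emph{non-trivial} if it does not vanish identically on $\CT_s$. These notions are made precise in Section~\ref{sec:background}.

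Call $s$ \emph{exceptional} if the Mumford--Tate group of the fiber $A_s$ is smaller than that of a very general fiber. Call a finite place \emph{basic} if the slope decomposition of $A_0$ at that place is preserved by some $\Q$-simple factor of $\Gamma$; see Definition~\ref{def:basic}. Places of ordinary reduction are never basic. If $\Gamma=\Sp_{2g}$, the basic places are the supersingular ones.

\begin{theorem}\label{thm:main}
Let $s\in S(\Qb)$ be exceptional.
\begin{enumerate}
\item There is a form $Q_s$ of degree $4$, defined over $K(s)$ and non-constant on $\CT_s$, such that
\[
m_v:=Q_s(Y_v(s))\in\Q
\]
for every place of proximity $v$. Thus $Q_s-m_v$ is a non-trivial relation at $v$.
\item Suppose that $A_s$ has complex multiplication, or that $\Gamma=\Sp_{2g}$ and $\End(A_s)\neq\Z$. Then the same holds, with $m_v\in\Z$, for a form of degree $2$ defined over an extension of $K(s)$ of degree at most $3^{4g^2}$.
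\item There is a set of at most $(2g)^{4g}$ non-trivial quadratic forms over $K(s)$ such that, at each finite place of proximity $v$ that is not basic, one of them vanishes at $Y_v(s)$. The same form serves at all places where $A_0$ has ordinary reduction.
\end{enumerate}
\end{theorem}

For $g=1$ the exceptional points are the CM points and $\CT_s=\SL_2$. Parts (2) and (3) then give the main theorem of Papas \cite[Theorem~1.1]{PapCM}, which completed work of Beukers \cite{Beu} and Andr\'e \cite{And95}.

Beyond that case, relations at finite places for G-functions centered at a smooth fiber have been found for products of elliptic curves by Daw, Orr and Papas \cite{DOP}, for abelian surfaces by Papas \cite{PapA2}, and for abelian threefolds by Daw and Papas \cite{DP}. These works allow certain centers without complex multiplication. Each treats specified types of extra endomorphisms, and non-triviality is checked type by type. The extension to higher dimension is raised in \cite{PapA2}, where non-triviality is singled out as a difficulty. Theorem~\ref{thm:main} has no restriction on the dimension or the type of monodromy, and parts (1) and (3) need no extra endomorphism. They apply, for instance, when $A_s$ is one of Mumford's fourfolds, with $\End(A_s)=\Z$.

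When $A_s$ has many endomorphisms there are many relations. For a polarized abelian variety $A$, let $\Lef(A)$ be the centralizer of $\End(A)$ in $\Sp(H^1_{dR}(A))$.

\begin{theorem}\label{thm:trdeg}
For every $s\in S(\Qb)$ and every place of proximity $v$, the entries of $Y_v(s)$ generate a field of transcendence degree at most $\dim\Lef(A_s)+g$. If $A_s$ has complex multiplication, this degree is at most $2g$.
\end{theorem}

For $\Gamma=\Sp_{2g}$, the values at a CM point therefore lie on a $\Qb$-subvariety of $\CT_s$ of codimension at least $2g^2-g$.

The set of points in Theorem~\ref{thm:main} should be the largest possible. If $s$ is not exceptional, Grothendieck's period conjecture for $A_0\times A_s$ rules out every non-trivial relation at an archimedean place (Proposition~\ref{prop:converse}). That conjecture follows from results recently announced in \cite{OAIper,OAIMT}; none of our theorems depends on them. We do not prove the converse at finite places, which belongs with the $p$-adic period conjecture of \cite{And95,AF}. For centers without complex multiplication we have only a partial result, Proposition~\ref{prop:centers}.

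\subsection{Outline of the construction}
By Deligne's theorem, the Lie algebra of the Mumford--Tate group of $A_s$ has a de Rham realization $\fm_s\subset\End(H^1_{dR}(A_s))$. Let $\pi_s$ be the orthogonal projection onto $\fm_s$ for the trace form. We transport operators on the cohomology of $A_0$ to that of $A_s$, and measure their position relative to $\fm_s$.

\subsubsection{Non-basic places}
Because $A_0$ has complex multiplication, the operator $\nu$ recording the slopes of Frobenius is algebraic and has only finitely many possible values. Its transport lies in $\fm_s$, which is a quadratic condition on $Y_v(s)$. The use of slopes to obtain relations independent of the place comes from \cite{PapCM,DOP}.

\subsubsection{Arbitrary places}
For a suitable $b\in\End(A_0)$ we take
\[
Q_s(X)=\tr\bigl(XbX^{-1}\cdot\pi_s(XbX^{-1})\bigr).
\]
At a finite place the transport of $b$ is an endomorphism of the common reduction. Traces of such endomorphisms already underlie the relations in \cite{Beu,And95,PapCM,PapA2}. The new step is that $\pi_s$ preserves the endomorphism algebra of the reduction. We deduce this from the version of Tate's theorem due to Kisin, Madapusi Pera and Shin \cite{KMS}. For non-triviality, we show that if $Q_s$ were constant for all $b$, the Mumford--Tate group of $A_s$ would be normal in the generic one, and hence equal to it.

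\subsection{Height bounds}
Let $h$ be a Weil height attached to an ample divisor on the completion of $S$. Let $\CP(s)$ be the set of basic places of proximity of $s$ in $K(s)$.

\begin{theorem}\label{thm:height}
There are constants $C_1,C_2>0$, independent of $s$, such that
\[
h(s)\leq C_1\bigl([K(s):K]+|\CP(s)|\bigr)^{C_2}
\]
for every exceptional $s\in S(\Qb)$.
\end{theorem}

This carries the inequality of \cite[Theorem~1.2]{PapCM} over to all Hodge loci. For singular moduli, the announced exclusion of Landau--Siegel zeros \cite{OAISiegel} makes the term $|\CP(s)|$ unnecessary. We are not able to remove it for general exceptional points.

\subsection{Notation}
We regard $\Qb$ as a subfield of $\CC$. For each place $v$ of a number field we choose an embedding of $\Qb$ inducing $v$ into $\CC_v=\CC$ or $\CC_p$, and omit it from the notation. Endomorphisms of abelian varieties are geometric, and are identified with their action on cohomology. We write $\End^0=\End\otimes\Q$. The symplectic form given by a polarization is $\psi$, and $X^\dagger$ is the adjoint of a linear map $X$ between symplectic spaces. Thus $X^\dagger$ is linear in $X$, and equals $X^{-1}$ when $X$ is an isometry.

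\section{Mumford--Tate algebras in de Rham cohomology}\label{sec:MT}

Let $A$ be a polarized abelian variety over a number field $L$, and put $H=H^1_{dR}(A/L)$.

\subsection{Absolute Hodge classes}
Hodge classes on powers of $A$ are absolute Hodge classes. Their de Rham components are defined over $\Qb$ and are permuted by the Galois group of $L$; see \cite[Proposition~2.9 and Theorem~2.11]{Del}. Let $M(A)\subset\GL(H)$ be the group fixing all such classes in the tensor powers of $\End(H)$. It is defined over $L$. For every embedding $\iota:\Qb\to\CC$, the de Rham--Betti comparison identifies $M(A)\otimes_\iota\CC$ with the complexification of the Mumford--Tate group $\MT(\iota A)$.

In particular $M(A)$ is connected and reductive, so the form $\tr(ab)$ is non-degenerate on its Lie algebra $\fm(A)$. Let
\[
\pi_A:\End(H)\longrightarrow\fm(A)
\]
be the orthogonal projection. It is defined over $L$ and commutes with conjugation by $M(A)$.

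\subsection{Frobenius and slopes}
Let $v$ be a finite place of good reduction, let $\widetilde A$ be the reduction, and put $D=\End^0(\widetilde A)$. Through the comparison isomorphism of \cite{BO}, the semisimple algebra $D$ acts faithfully on $H\otimes\CC_v$. This action extends that of $\End(A)$, and $\dagger$ induces the Rosati involution on $D$. Endomorphisms of $\widetilde A$ have traces in $\Z$.

Let $\varphi\in D$ be the Frobenius of $\widetilde A$ over $\mathbb F_q$, where the degree of $\mathbb F_q$ over the residue field is sufficiently divisible. It is central in $D$, hence acts semisimply.

\begin{theorem}[Blasius; Kisin--Madapusi Pera--Shin]\label{thm:tate}
With this notation:
\begin{enumerate}
\item $\varphi\in M(A)(\CC_v)$.
\item There is a $\Q$-subspace $\fri\subset D$ such that $\fri\otimes_\Q\CC_v$ maps isomorphically onto the centralizer of $\varphi$ in $\fm(A)\otimes\CC_v$.
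\end{enumerate}
\end{theorem}

Part (1) says that the de Rham components of Hodge classes are fixed by Frobenius. It follows from their compatibility with the $p$-adic comparison isomorphism \cite{Bla}.

Part (2) is \cite[Theorem~6.4.1]{KMS} at the prime $\ell=p$, in terms of Lie algebras. Indeed, $A$ defines a point of the Shimura variety of Hodge type with group $\MT(A)$, and $\widetilde A$ defines its reduction. Let $I$ be the $\Q$-group of self-quasi-isogenies of $\widetilde A$ that fix the \'etale and crystalline components of the Hodge classes. The cited theorem identifies $I_{\Q_p}$ with the group of automorphisms of the isocrystal of $\widetilde A/\mathbb F_q$ that fix the crystalline components. Over $\CC_v$ the latter group is the centralizer of $\varphi$ in $M(A)$, and we take $\fri=\operatorname{Lie}I$. No hypothesis on $p$ is needed.

The \emph{slope operator} of $A$ at $v$ is the endomorphism $\nu$ of $H\otimes\CC_v$ that acts on the $\lambda$-eigenspace of $\varphi$ by $\ord_v(\lambda)/\ord_v(q)$. The next lemma is familiar from the theory of Frobenius tori.

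\begin{lemma}\label{lem:slope}
The slope operator lies in $\fm(A)\otimes\CC_v$.
\end{lemma}

\begin{proof}
Diagonalize $\varphi$, with eigenvalues $\lambda_i$. The Zariski closure of $\varphi^\Z$ is cut out in the diagonal torus by the characters $(n_i)$ with $\prod\lambda_i^{n_i}=1$. Its Lie algebra is cut out by the equations $\sum n_iz_i=0$, which the slopes satisfy. This closure lies in $M(A)$ by Theorem~\ref{thm:tate}(1).
\end{proof}

\subsection{Rationality of the projection}

\begin{prop}\label{prop:rational}
We have $\pi_A(D)\subset D$.
\end{prop}

\begin{proof}
Conjugation by $\varphi$ is a semisimple isometry of $\fm(A)\otimes\CC_v$. The trace form is therefore non-degenerate on its fixed space $\fri\otimes\CC_v$. On $\fri$ this form takes rational values.

Let $b\in D$. The linear form $c'\mapsto\tr(bc')$ on $\fri$ takes rational values, so there is $c\in\fri$ with $\tr(cc')=\tr(bc')$ for all $c'\in\fri$. Since $b$ commutes with $\varphi$, so does $\pi_A(b)$. Hence $\pi_A(b)\in\fri\otimes\CC_v$. Moreover $\tr(\pi_A(b)c')=\tr(bc')$ for all $c'\in\fri$, because $c'\in\fm(A)\otimes\CC_v$. By non-degeneracy, $\pi_A(b)=c\in D$.
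\end{proof}

\begin{remark}
The resulting rationality of $\tr(b\,\pi_A(b))$ is an instance of Milne's rationality conjecture \cite{Mil}. We understand that OpenAI announced a proof of that conjecture in 2026. We have not consulted it and do not use it.
\end{remark}

\section{Background on the G-functions of a family}\label{sec:background}

We return to $f:\CA\to S$. Put $\CH=H^1_{dR}(\CA/S)$, and let $H_s$ and $H_0$ be its fibers at $s$ and $s_0$. Write $\fm_s=\fm(A_s)$ and $\pi_s=\pi_{A_s}$. We enlarge $K$ so that $A_0$ has good reduction everywhere, its endomorphisms are defined over $K$, and the torus $M(A_0)$ is split.

\subsection{Places of proximity}\label{sec:proximity}
Choose a local parameter $x\in K(S)$ at $s_0$ and a basis of $\CH$ near $s_0$. Formal parallel transport from $s_0$ is then a matrix $Y\in\GL_{2g}(K[[x]])$, whose entries are G-functions \cite[Chapter~V]{And89}.

For each place $w$ of $K$ we fix a $w$-adic neighborhood $\Delta_w$ of $s_0$ on which $Y$ converges, and which $x$ maps isomorphically onto an open disc. For almost all $w$ it is the residue disc of $s_0$. A place $v\mid w$ of a field containing $K(s)$ is a place of proximity of $s$ if $s$ lies $v$-adically in $\Delta_w$. The value of $Y$ is then an isometry
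\[
Y_v(s):H_0\otimes\CC_v\longrightarrow H_s\otimes\CC_v.
\]
After shrinking finitely many discs, we may and do assume the following.
\begin{itemize}
\item[(P1)] If $v$ is archimedean, $Y_v(s)$ carries the integral Betti cohomology of $A_0$ onto that of $A_s$.
\item[(P2)] If $v$ is finite, $A_s$ and $A_0$ have the same good reduction at $v$. The comparison isomorphisms identify $Y_v(s)$ with the identity on the crystalline cohomology of this reduction.
\end{itemize}
Property (P2) is the relative comparison theorem of \cite{BO,Ogu}. See \cite{And95}, \cite[\S3]{PapA2} and \cite[\S3]{PapCM} for its use in this form.

By a polynomial in the entries of $Y_v(s)$ we mean a polynomial function on $\Hom(H_0,H_s)$.

\subsection{Monodromy and functional relations}\label{sec:monodromy}
Let $\CT$ be the Zariski closure over $\Qb$ of the graph of $Y$ in the bundle of isomorphisms from $H_0$ to $\CH$. Its ideal consists of the functional relations, and $\CT_s$ is its fiber at $s$. The variety $\CT$ is a torsor over $S$ under the differential Galois group $\CT_{s_0}$. Since the connection has regular singularities, this group becomes $\Gamma$ over $\CC$.

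Put $V=H^1_B(A_0,\Q)$. On the universal cover of $S(\CC)$ the family gives Hodge structures on $V$, with Hodge cocharacters $\mu_t$. The Mumford--Tate group $G_t\subset\GL(V)$ is the smallest $\Q$-group whose complexification contains the image of $\mu_t$. All the $G_t$ lie in one reductive group $G$, with equality for very general $t$. The $\mu_t$ vary continuously, so they are conjugate under $G(\CC)$. We write $\fg_t\subset\fg$ for the Lie algebras.

For each $s\in S(\Qb)$ choose a path in $S(\CC)$ from $s_0$ to $s$. It identifies $H_0\otimes\CC$ and $H_s\otimes\CC$ with $V_\CC$, in such a way that
\begin{equation}\label{eq:ident}
\CT_s(\CC)=\Gamma(\CC),\qquad \fm_s\otimes\CC=\fg_s\otimes\CC.
\end{equation}
We use this identification to test non-triviality. It is unrelated to the places of proximity.

\begin{lemma}\label{lem:monodromy}
We have $\Gamma=G^{\mathrm{der}}$. Moreover:
\begin{enumerate}
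\item If $s$ is exceptional, $\fg_s$ is not stable under conjugation by $\Gamma$.
\item There is a $\Q$-subspace $\ft\subset\fg\cap\End^0(A_0)$ such that $\Ad(\Gamma(\CC))\ft$ is Zariski dense in $\fg_\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is Andr\'e's theorem for variations with a CM fiber \cite[Theorem~1 and Proposition~2]{And92}.

If $\fg_s$ is stable under $G^{\mathrm{der}}$, then $G_s$ is normal in $G$. Its complexification then contains all conjugates of $\mu_s$, and so all the $\mu_t$. Hence $G_s=G$, which proves (1).

For (2), let $T$ be a maximal $\Q$-torus of $G$ containing the torus $\MT(A_0)$, and let $\ft$ be its Lie algebra. Elements of $\ft$ are rational and commute with $\MT(A_0)$, so they lie in $\End^0(A_0)$. The conjugates of $\ft_\CC$ under $G^{\mathrm{der}}(\CC)$ cover the semisimple elements of $\fg_\CC$, and these are dense.
\end{proof}

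\section{Relations among the local values}\label{sec:relations}

\subsection{Relations at non-basic places}
Let $w$ be a finite place of $K$, and let $\nu_w$ be the slope operator of $A_0$ at $w$. Frobenius lies in the split torus $M(A_0)$, so $\nu_w$ acts by a scalar on each weight space of this torus. There are at most $2g$ weight spaces. Each scalar is a slope of an abelian variety of dimension $g$, hence a rational number in $[0,1]$ with denominator at most $2g$. Thus $\nu_w$ is defined over $K$, and it takes at most $(2g)^{4g}$ values as $w$ varies. By Lemma~\ref{lem:slope} we may view it in $\fm(A_0)\subset\fg_\CC$.

\begin{definition}\label{def:basic}
Let $\fh_1,\dots,\fh_r$ be the $\Q$-simple ideals of $\operatorname{Lie}\Gamma$. The place $w$, and any place above it, is \emph{basic} if $\nu_w$ centralizes some $\fh_i$.
\end{definition}

For $\Gamma=\Sp_{2g}$ this says that $\nu_w$ is a scalar, that is, that the reduction is supersingular.

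\begin{lemma}\label{lem:ordinary}
The operator $\nu_w$ is the same for all places $w$ of ordinary reduction, and these places are not basic.
\end{lemma}

\begin{proof}
The Hodge cocharacter of $A_0$ lies in the torus $M(A_0)$, so the Hodge subspace $F^1\subset H_0$ is a sum of weight spaces. There is therefore only one projector onto $F^1$ that commutes with $M(A_0)$, namely the derivative $d\mu_{s_0}$.

At an ordinary place, $F^1$ is complementary to the slope $0$ subspace. It is also stable under Frobenius, so it is the slope $1$ subspace. Hence $\nu_w=d\mu_{s_0}$.

Suppose that $\mu_{s_0}$ centralizes $\fh_i$. Then so do its conjugates $\mu_t$. The centralizer of $\fh_i$ is defined over $\Q$, so it contains $G$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $w$ be non-basic, and put
\[
P_w(X)=(1-\pi_s)(X\nu_wX^\dagger),\qquad X\in\Hom(H_0,H_s).
\]
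The entries of $P_w$ are quadratic forms over $K(s)$, and depend on $w$ only through $\nu_w$. Let $v\mid w$ be a place of proximity. By (P2), $Y_v(s)\nu_wY_v(s)^{-1}$ is the slope operator of $A_s$ at $v$. Lemma~\ref{lem:slope} then gives $P_w(Y_v(s))=0$.

Suppose that $P_w$ vanishes on $\CT_s$. By \eqref{eq:ident}, $\fg_{s,\CC}$ contains the span of $\Ad(\Gamma(\CC))\nu_w$, which is an ideal of $\fg_\CC$. Since $\nu_w$ centralizes no $\fh_i$, this ideal contains a simple factor of $\fh_{i,\CC}$ for each $i$. The simple factors of $\fh_{i,\CC}$ are permuted transitively by $\operatorname{Aut}(\CC)$, and $\fg_s$ is rational. Thus $\fg_s$ contains every $\fh_i$, and is stable under $\Gamma$. This contradicts Lemma~\ref{lem:monodromy}(1).

We may therefore choose one non-trivial entry of $P_w$ for each value of $\nu_w$. The assertion on ordinary places follows from Lemma~\ref{lem:ordinary}.
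\end{proof}

\subsection{Relations at all places}
The next lemma lets us treat archimedean and finite places together.

\begin{lemma}\label{lem:algebra}
Let $s\in S(\Qb)$ and let $v$ be a place of proximity. There is a subring $O_v\subset\End(H_s\otimes\CC_v)$, with $\Q$-span $D_v$, such that:
\begin{enumerate}
\item $D_v$ is a finite-dimensional semisimple $\Q$-algebra stable under $\dagger$, and $\tr(O_v)\subset\Z$;
\item $O_v$ contains $\End(A_s)$ and $Y_v(s)\End(A_0)Y_v(s)^{-1}$;
\item $\pi_s(D_v)\subset D_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v$ is archimedean, let $O_v$ be the ring of all endomorphisms of the lattice $H^1_B(A_s,\Z)$ at $v$. Then (1) holds because $\psi$ is a multiple of a rational form on this lattice, and (2) follows from (P1). Both the trace form and the subspace $\fm_s\otimes\CC_v$ are rational for the Betti structure, which gives (3).

If $v$ is finite, let $O_v$ be the endomorphism ring of the common reduction. Property (1) was recalled in Section~\ref{sec:MT}, (2) follows from (P2), and (3) is Proposition~\ref{prop:rational}.
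\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
For $b\in\End^0(A_0)$ put
\[
Q_{s,b}(X)=\tr\bigl(XbX^\dagger\cdot\pi_s(XbX^\dagger)\bigr).
\]
This is a form of degree $4$ over $K(s)$. At a place of proximity $v$, the operator $b'=Y_v(s)bY_v(s)^{-1}$ and its projection $\pi_s(b')$ both lie in $D_v$. Hence $Q_{s,b}(Y_v(s))\in\Q$.

It remains to find $b$ for which $Q_{s,b}$ is non-constant on $\CT_s$. Use \eqref{eq:ident}, and consider the quadratic form $\kappa(Z)=\tr(Z\pi_s(Z))$ on $\fg_\CC$. For $\gamma\in\Gamma(\CC)$ and $b\in\ft$ we have $Q_{s,b}(\gamma)=\kappa(\gamma b\gamma^{-1})$.

Suppose that this is independent of $\gamma$ for every $b\in\ft$. Then, for each $\gamma'\in\Gamma(\CC)$, the polynomial $\kappa\circ\Ad(\gamma')-\kappa$ vanishes on $\Ad(\Gamma(\CC))\ft$. It is zero by Lemma~\ref{lem:monodromy}(2), so $\kappa$ is invariant under $\Gamma$. The radical of $\kappa$ is the orthogonal complement of $\fg_{s,\CC}$ in $\fg_\CC$ for the trace form. This complement is thus stable under $\Gamma$. The trace form is invariant and non-degenerate on $\fg_\CC$, so $\fg_s$ is stable as well. This contradicts Lemma~\ref{lem:monodromy}(1).
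\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
For $a\in\End(A_s)$ and $b\in\End(A_0)$ consider the quadratic form
\[
X\longmapsto\tr(aXbX^\dagger).
\]
It is defined over the field of $3$-torsion of $A_s$ by \cite{Sil}, and this field has degree at most $3^{4g^2}$ over $K(s)$. By Lemma~\ref{lem:algebra}, its value at $Y_v(s)$ is an integer at each place of proximity.

To choose $a$ and $b$, use \eqref{eq:ident}. We claim that, for $W=\fg$ or $W=\End(V)$, the $\Gamma(\CC)$-conjugates of $W\cap\End(A_0)$ span $W_\CC$, and some $a\in W\cap\End(A_s)$ is not fixed by $\Gamma$.

If $A_s$ has complex multiplication, take $W=\fg$. Spanning follows from Lemma~\ref{lem:monodromy}(2). The algebra $\fg_s$ is commutative, so it lies in $\End^0(A_s)$. By Lemma~\ref{lem:monodromy}(1) it contains an element not fixed by $\Gamma$.

If $\Gamma=\Sp_{2g}$, take $W=\End(V)$ and any non-scalar $a$. The space $\End(A_0)\otimes\CC$ contains the centralizer of the maximal torus $T$, which is the diagonal algebra in a symplectic basis. It therefore contains an operator $u\mapsto\psi(u,e')e$ with $\psi(e,e')=1$. All operators of this shape are conjugate under $\Gamma(\CC)$, and they span $W_\CC$. The claim follows.

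Suppose that $\tr(a\gamma b\gamma^{-1})$ were independent of $\gamma$ for every $b\in W\cap\End(A_0)$. Then $\gamma'^{-1}a\gamma'-a$ would be orthogonal to $W_\CC$ for each $\gamma'\in\Gamma(\CC)$. It lies in $W_\CC$, so it would vanish, contrary to the choice of $a$.
\end{proof}

\subsection{The transcendence degree}
The rational structure $B$ in the following proof plays the role of Andr\'e's $p$-adic Betti lattice \cite{And95}.

\begin{proof}[Proof of Theorem~\ref{thm:trdeg}]
We regard $H_0$ and $H_s$ as $\Qb$-vector spaces, and write $Y_v=Y_v(s)$. We first construct a $\Qb$-form $B$ of $H_s\otimes\CC_v$ that is stable under $D_v$ and on which $\psi$ takes algebraic values.

Since $D_v$ is semisimple, there is a $D_v$-stable $\Qb$-form $B'$. The non-degenerate alternating forms on $B'$ that induce $\dagger$ on $D_v$ are parametrized by a variety over $\Qb$. It has the $\CC_v$-point $\psi$, and hence a $\Qb$-point $\psi'$. Write $\psi'(z,z')=\psi(uz,z')$. Then $u$ is invertible and self-adjoint, and it commutes with $D_v$. Choose a square root $u^{1/2}$ that is a polynomial in $u$. We have $\psi(u^{1/2}z,u^{1/2}z')=\psi'(z,z')$, so $B=u^{1/2}B'$ has the required properties.

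The spaces $H_s$ and $B$ are symplectic $\End(A_s)$-modules over $\Qb$ that become isomorphic over $\CC_v$. By the Nullstellensatz they are isomorphic over $\Qb$. Thus there is $t_s\in\Lef(A_s)(\CC_v)$ with $t_s(H_s)=B$. The space $Y_v^{-1}B$ is stable under $\End(A_0)$ by Lemma~\ref{lem:algebra}(2). So in the same way there is $t_0\in\Lef(A_0)(\CC_v)$ with $t_0(H_0)=Y_v^{-1}B$.

The map $y=t_s^{-1}Y_vt_0$ sends $H_0$ to $H_s$, so it is defined over $\Qb$. Hence $Y_v$ is a point of the $\Qb$-variety $\Lef(A_s)\,y\,\Lef(A_0)$, whose dimension is at most $\dim\Lef(A_s)+\dim\Lef(A_0)$.

Finally, if $A$ has complex multiplication, $\Lef(A)$ centralizes a commutative semisimple algebra of dimension $2g$. It is thus a diagonalizable subgroup of $\Sp_{2g}$, and has dimension at most $g$.
\end{proof}

\subsection{The converse at archimedean places}

\begin{prop}\label{prop:converse}
Let $s\in S(\Qb)$ be non-exceptional, and let $v$ be an archimedean place of proximity. Assume the period conjecture for $A_0\times A_s$ at $v$: its periods generate a field of transcendence degree $\dim M(A_0\times A_s)$. Then every polynomial over $\Qb$ that vanishes at $Y_v(s)$ vanishes on $\CT_s$.
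\end{prop}

\begin{proof}
Let $c_0$ and $c_s$ be the comparison isomorphisms at $v$ from Betti to de Rham cohomology. By (P1), $Y_v(s)=c_s\tau c_0^{-1}$ with $\tau$ rational. By \cite{Del}, $(c_0,c_s)$ is a complex point of a torsor over $\Qb$ under the connected group $M=M(A_0\times A_s)$. The assumption says that it is a generic point of this torsor.

The group $M$ lies in $M(A_0)\times M(A_s)$ and surjects onto the second factor. The first factor is a torus, so $M$ contains $1\times M(A_s)^{\mathrm{der}}$. A polynomial over $\Qb$ that vanishes at $Y_v(s)$ therefore vanishes on the orbit $M(A_s)^{\mathrm{der}}\,Y_v(s)$. Since $G_s=G$, Lemma~\ref{lem:monodromy} and \eqref{eq:ident} show that $M(A_s)^{\mathrm{der}}$ acts transitively on $\CT_s$.
\end{proof}

\subsection{Other centers}
In this subsection only, $A_0$ need not have complex multiplication. The discs of Section~\ref{sec:proximity} still exist at archimedean places and at places of good reduction of $A_0$. Lemma~\ref{lem:algebra} holds at these places with the same proof.

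\begin{prop}\label{prop:centers}
Suppose that $\Gamma=\Sp_{2g}$ and that neither $\End(A_0)$ nor $\End(A_s)$ is $\Z$. Then there is a form of degree $4$ over $\Qb$, non-constant on $\CT_s$, whose value at $Y_v(s)$ is an integer at each place of proximity that is archimedean or of good reduction.
\end{prop}

\begin{proof}
Choose non-scalar $a\in\End(A_s)$ and $b\in\End(A_0)$ with $a^\dagger=\pm a$ and $b^\dagger=\pm b$. Put $P(X)=\tr([a,XbX^\dagger]^2)$. Its values at the places in question are integers by Lemma~\ref{lem:algebra}.

By positivity of the Rosati involution, each of $a$ and $b$ is semisimple, with eigenvalues that are all real or all purely imaginary. Each is therefore diagonal in a complex symplectic basis. In these bases $\CT_s(\CC)=\Sp_{2g}(\CC)$ and $P(1)=0$. If $X\in\Sp_{2g}(\CC)$ is unitary, the matrix $[a,XbX^{-1}]$ is Hermitian or skew-Hermitian, so $P(X)=0$ forces it to vanish. Such $X$ are Zariski dense. Hence, if $P$ were constant, $a$ would commute with every conjugate of $b$.

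The span of these conjugates contains $\mathfrak{sp}_{2g}$ if $b^\dagger=-b$. If $b^\dagger=b$, then $g\geq2$ and the span contains the irreducible module of self-adjoint operators of trace zero. In the first case $a$ is scalar by Schur's lemma. In the second, $a$ commutes with the orthogonal projector onto every non-degenerate plane, and is again scalar. Both conclusions contradict the choice of $a$.
\end{proof}

\section{Height bounds}\label{sec:heights}

\subsection{The Hasse principle}
We use the theorem of Bombieri and Andr\'e \cite[Chapter~VII, Theorem~5.2]{And89} in the following form; see also \cite{DO}.

\begin{theorem}[Andr\'e--Bombieri]\label{thm:hasse}
Let $F=(F_1,\dots,F_k)$ be G-functions in $K[[\xi]]$, with common $w$-adic radius of convergence $r_w$. There are constants $c_1,c_2$ with the following property. Let $t\in\Qb^\times$, and let $R$ be a form of degree $\delta\geq1$ over $\Qb$ such that:
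\begin{enumerate}
\item $R(F(t))=0$ under every embedding $\Qb\to\CC_v$, above any place $w$ of $K$, for which $|t|_v<\min(1,r_w)$;
\item $R$ is not the specialization at $\xi=t$ of a homogeneous relation among the $F_i$ with coefficients in $\Qb[\xi]$.
\end{enumerate}
Then the logarithmic height of $t$ is at most $c_1\delta^{c_2}$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:height}}
We may discard finitely many $s$, enlarge $K$, and shrink finitely many discs. We may also replace $(S,s_0)$ by an \'etale neighborhood, with discs that map into the old ones. This leaves $\Gamma$ unchanged, gives a comparable height, and increases $[K(s):K]$ and $|\CP(s)|$ by at most a bounded factor. Since $\CT\to S$ is smooth, we can thus assume that it has a section through the identity of $H_0$. We use this section to trivialize $\CH$. Then $\CT_s=\CT_{s_0}$ for all $s$.

\subsubsection*{A relation valid at all places of proximity}
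Put $e(X)=\tr(XX^\dagger)/2g$, a quadratic form equal to $1$ on isometries. For exceptional $s$, let $R_s$ be the product of the following forms:
\begin{itemize}
\item the form $e$;
\item the quadratic forms of Theorem~\ref{thm:main}(3);
\item the forms $Q_s-m_ve^2$, where $v$ runs over the archimedean and the basic places of proximity in $K(s)$.
\end{itemize}
Then $R_s(Y_v(s))=0$ at every place of proximity, and
\begin{equation}\label{eq:degree}
\deg R_s\leq4\bigl([K(s):\Q]+|\CP(s)|\bigr)+2(2g)^{4g}+2.
\end{equation}
Each factor is non-trivial and $\CT_{s_0}$ is irreducible, so $R_s$ is non-trivial.

\subsubsection*{The G-functions}
We adapt a device of Daw and Orr \cite{DO}. By Riemann--Roch there is $z\in K(S)$ whose only zero on the completion of $S$ is $s_0$, of order $n\geq1$ say. After enlarging $K$, there is an algebraic germ $\sigma(\xi)$ parametrizing $S$ at $s_0$ with $z(\sigma(\xi))=\xi^n$. For each $n$-th root of unity $\zeta$, which we may assume lies in $K$, let $Y_\zeta(\xi)$ be the matrix of G-functions obtained by evaluating $Y$ at $\sigma(\zeta\xi)$.

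Since $z$ has no other zero, for every $w$ there is $\rho_w\in(0,1]$ such that $\sigma$ maps the disc $|\xi|_w<\rho_w$ isomorphically onto $\{|z|_w<\rho_w^n\}$, and this set lies in $\Delta_w$. By good reduction we may take $\rho_w=1$ for almost all $w$. Let $F$ consist of the entries of all the $Y_\zeta$, together with $(1-N\xi)^{-1}$ and $(1-\xi/N)^{-1}$. If the integer $N$ is sufficiently large and divisible, then $\min(1,r_w)\leq\rho_w$ for all $w$.

Choose $t$ with $t^n=z(s)$, and put
\[
R=\prod_{\zeta^n=1}R_s(X_\zeta),
\]
where the matrix of variables $X_\zeta$ corresponds to $Y_\zeta$. If $|t|_v<\min(1,r_w)$, then $s=\sigma(\zeta t)$ for some $\zeta$. Hence $v$ is a place of proximity and $Y_\zeta(t)=Y_v(s)$. So $R$ satisfies condition (1) of Theorem~\ref{thm:hasse}.

\subsubsection*{Non-triviality}
The germs $\sigma(\zeta\xi)$ extend to non-constant morphisms $\sigma_\zeta:C\to S$ on a connected \'etale neighborhood $C$ of $0$ in the $\xi$-line. Let $\mathcal Z\subset C\times\CT_{s_0}^n$ be the Zariski closure of the graph of $(Y_\zeta)_\zeta$. It is a torsor over $C$ under the differential Galois group $\Gamma'\subset\CT_{s_0}^n$ of $\bigoplus_\zeta\sigma_\zeta^*\CH$. The image of $\pi_1(C(\CC))$ under each $\sigma_\zeta$ has finite index, and $\Gamma$ is connected. Hence the identity component of $\Gamma'$ surjects onto each factor.

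After discarding finitely many $s$, we may assume that $t\notin\{0,N,1/N\}$ and that some $c\in C(\Qb)$ lies over $t$. An irreducible component of $\mathcal Z_c$ surjects onto $\CT_{s_0}$ under each projection. No factor of $R$ vanishes identically on this component, so neither does $R$. On the other hand, a functional relation vanishes on $\mathcal Z$ once the two auxiliary functions are substituted. Its specialization at $t$ then vanishes on $\mathcal Z_c$. This proves condition (2).

Theorem~\ref{thm:hasse} now bounds the height of $t$ by $c_1(n\deg R_s)^{c_2}$. Since $z$ is non-constant and $z(s)=t^n$, the height $h(s)$ is bounded by a fixed linear function of the height of $t$. The theorem follows from \eqref{eq:degree}. \qed

\end{document}
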